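\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Ass}{Ass}

\title[Spline Complexes from a Presentation Matrix]{Associated Primes of Spline Complexes from a Presentation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale proved that the associated primes of the homology modules of the spline complex of a fan are ideals of linear subspaces, and he bounded the dimensions of these subspaces. We give a short proof of all three parts of his theorem. Each homology module lies in the cokernel of the incoming differential, and this cokernel is presented by a matrix whose columns are real vectors multiplied by powers of linear forms. Any module with such a presentation has linear associated primes. The dimension bounds and the simplicial case are read off from the same matrix.
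\end{abstract}

\maketitle

\section{Introduction}

A spline on a polytopal subdivision of a region in $\R^n$ is a function that is polynomial on each cell and has a prescribed order of smoothness where two cells meet. A basic problem is to count the independent splines of bounded degree. Billera~\cite{Billera} approached it by realizing splines as the top homology of a chain complex. Billera and Rose~\cite{BR} showed that, after coning the subdivision to a fan $\Sigma\subset\R^{n+1}$, the count becomes the Hilbert function of a graded module. The version $\cR/\cJ$ of Billera's complex considered here is due to Schenck and Stillman~\cite{SS}.

To count splines with $\cR/\cJ$ one needs control of its lower homology. Schenck bounded the support of this homology for simplicial subdivisions in~\cite{Spect}. For polyhedral subdivisions, the associated primes of the least possible codimension were shown to be linear by McDonald and Schenck~\cite{MS} in homological degree $n$, and by Schenck~\cite{Chow} in all degrees for continuous splines. DiPasquale~\cite[Theorem~5.5]{DiP} proved that every associated prime, embedded or not, is linear, allowing mixed smoothness and boundary conditions. His theorem also bounds the dimensions of these primes and identifies them as ideals of faces when $\Sigma$ is simplicial.

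The only proof we know of is the one in~\cite{DiP}. It splits the localized complex into the complexes of lattice fans, descends each summand to a smaller polynomial ring, and carries homology and associated primes across the resulting flat extension. It then computes the low homology of lattice fans with an auxiliary graph and transfers the result to $\cR/\cJ$ by long exact sequences. The simplicial case quotes the description of lattice fans as stars from~\cite{LS}.

In this paper we prove the same statement, Theorem~\ref{thm:main}, from two lemmas. We embed the $i$th homology module in the cokernel $M_i$ of the incoming differential, which has an explicit presentation. Linearity is then a fact about matrices (Lemma~\ref{lem:linear}) whose proof involves no geometry and no homology. The dimension bounds come from relations of $M_i$ with one or two terms (Lemma~\ref{lem:local}). We do not need the theorem on associated primes under flat extension, the homology computation for lattice fans, or any long exact sequence. Lattice fans appear only because the hypothesis of part~(2) of the theorem is phrased in terms of them.

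Several ingredients come from earlier work. For $i=n$ our presentation is the matrix of Billera and Rose~\cite{BR}, whose cokernel is studied by localization in~\cite{MS}. The reduction to fewer variables in Lemma~\ref{lem:linear} is DiPasquale's idea~\cite[Lemma~5.2]{DiP}, applied here to a single matrix. Lemma~\ref{lem:local} adapts to mixed smoothness the arguments that Schenck gives for continuous splines in~\cite[Lemma~2.3 and Theorem~2.6]{Chow}. None of these results is assumed: we use only textbook facts on cones and associated primes.

\section{Fans and the Spline Complex}

In this section we fix notation, following~\cite{DiP}, and write down the presentation.

Let $\Sigma\subset\R^{n+1}$ be a polyhedral fan and $\Sigma_j$ the set of its $j$-dimensional faces. We assume that $\Sigma$ is \textit{pure} of dimension $n+1$, so that its maximal faces, the \textit{facets}, are the elements of $\Sigma_{n+1}$. We call the elements of $\Sigma_n$ \textit{walls}. We also assume that $\Sigma$ is \textit{hereditary}: any two facets containing a face $\gamma$ are joined by a chain of facets containing $\gamma$ in which consecutive members meet in a wall.

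Set $S=\R[x_0,\ldots,x_n]$, and write $I(X)\subseteq S$ for the vanishing ideal of $X\subseteq\R^{n+1}$. The linear span of a cone $\gamma$ is denoted by $\aff(\gamma)$. For each wall $\tau$ fix a linear form $l_\tau$ generating $I(\tau)$. We use three standard facts about a face $\gamma$ of a polyhedral cone $\omega$ (see~\cite[Lectures~2 and~3]{Ziegler}).
\begin{enumerate}
\item[(F1)] $\gamma=\omega\cap\aff(\gamma)$.
\item[(F2)] If $\dim\omega=n+1$, then $\aff(\gamma)$ is the intersection of the spans of the $n$-faces of $\omega$ containing $\gamma$.
\item[(F3)] If $\gamma\neq\omega$, the faces between $\gamma$ and $\omega$ form the face lattice of a polytope. Its vertices and edges correspond to the faces of dimensions $\dim\gamma+1$ and $\dim\gamma+2$, and they form a connected graph.
\end{enumerate}

Orient the faces of $\Sigma$. The cellular differential is
\[
\delta e_\omega=\sum_{\psi}\pm e_\psi,
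\]
where $\psi$ runs over the codimension one faces of $\omega$ and the signs are the incidence numbers. For subfans $\Gamma'\subseteq\Gamma$ of $\Sigma$, let $\cR[\Gamma,\Gamma']$ be the complex of free $S$-modules on the symbols $e_\gamma$, $\gamma\in\Gamma$, modulo those with $\gamma\in\Gamma'$. Here $e_\gamma$ has homological degree $\dim\gamma$.

\textit{Smoothness parameters} are integers $\alpha(\tau)\ge-1$, one for each wall, with $\alpha(\tau)\ge0$ if $\tau$ lies in two facets. The faces of the walls with $\alpha(\tau)=-1$ form a subfan $\Sigma^{-1}$. The intersections of the hyperplanes $\aff(\tau)$ with $\alpha(\tau)\ge0$ form a lattice $L_{\Sigma,\Sigma^{-1}}$, in which the empty intersection is $\R^{n+1}$.

\begin{defn}
For $\gamma\in\Sigma$ set $J(\gamma)=\langle l_\tau^{\alpha(\tau)+1}\mid\gamma\subseteq\tau\in\Sigma_n\rangle$. The \textit{spline complex} $\C=\cR/\cJ[\Sigma,\Sigma^{-1}]$ has differential $\delta$ and modules
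\[
\C_j=\bigoplus_{\gamma\in\Sigma_j}\bigl(S/J(\gamma)\bigr)e_\gamma .
\]
\end{defn}

\begin{remark}
In~\cite{DiP} the faces of $\Sigma^{-1}$ are omitted from the sum. The complex is the same, since for those faces our $J(\gamma)$ contains $l_\tau^0=1$. With this convention boundary faces need no separate treatment.
\end{remark}

From now on fix $i$ with $1\le i\le n$, and set
\[
M_i=\C_i/\delta\C_{i+1},\qquad H_i=H_i(\C)=\ker(\delta:M_i\rightarrow\C_{i-1}).
\]
The module $M_i$ is presented by the generators $e_\psi$, $\psi\in\Sigma_i$, and the relations
\begin{equation}\label{eq:pres}
\delta e_\omega=0\quad(\omega\in\Sigma_{i+1}),\qquad\qquad
l_\tau^{\alpha(\tau)+1}e_\psi=0\quad(\psi\subseteq\tau\in\Sigma_n).
\end{equation}

\section{Localization at a Subspace}

In this section we localize~\eqref{eq:pres} at $P=I(W)$, where $W\subseteq\R^{n+1}$ is a linear subspace.

\begin{defn}
A face $\gamma\in\Sigma$ is a \textit{$W$-face} if $W\subseteq\aff(\gamma)$. It is a \textit{minimal $W$-face} if, in addition, none of its proper faces is a $W$-face.
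\end{defn}

We record two observations.
\begin{enumerate}
\item[(a)] If $\gamma$ is not a $W$-face, then $e_\gamma=0$ in $\C_P$. Indeed, by (F2) some wall $\tau\supseteq\gamma$ has $l_\tau\notin P$.
\item[(b)] If $\gamma$ spans $W$ and is a face of $\omega$, then every $W$-face $\psi$ of $\omega$ contains $\gamma$. Indeed, $\psi=\omega\cap\aff(\psi)\supseteq\omega\cap W=\gamma$ by (F1).
\end{enumerate}

\begin{lem}\label{lem:local}
Let $P=I(W)$.
\begin{enumerate}
\item If $\dim W\ge i$, then $(M_i)_P=0$.
\item If $\dim W=i-1$, then $(H_i)_P$ is generated by the $e_\psi$ for which $\psi\in\Sigma_i$ is a minimal $W$-face.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (a) we need only consider a generator $e_\psi$ where $\psi$ spans $W$. Choose an $(i+1)$-face $\omega\supset\psi$. By (a) and (b), the relation $\delta e_\omega=0$ reads $e_\psi=0$.

(2) Let $\gamma$ be a face spanning $W$. We claim that the generators $e_\psi$ with $\psi\supset\gamma$ agree up to sign in $(M_i)_P$. An $(i+1)$-face $\omega\supset\gamma$ has exactly two $i$-faces $\psi,\psi'$ containing $\gamma$, so by (a) and (b) its relation reads $e_\psi=\pm e_{\psi'}$. By (F3), the claim holds for the faces $\psi$ of any one facet containing $\gamma$. Since $i\le n$, every wall containing $\gamma$ contains an $i$-face $\psi\supset\gamma$. The claim now follows because $\Sigma$ is hereditary.

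Let $u_\gamma\in(M_i)_P$ be one of these generators. By the claim, $u_\gamma$ is annihilated by
\[
\sum_{\gamma\subset\psi\in\Sigma_i}J(\psi)=J(\gamma),
\]
and by (a) and (b) we have $\delta u_\gamma=\pm e_\gamma$.

A $W$-face of dimension $i$ either is minimal or has a face spanning $W$. So any $m\in(M_i)_P$ can be written as
\[
m=m'+\sum_{\aff(\gamma)=W}f_\gamma u_\gamma,\qquad f_\gamma\in S_P,
\]
where $m'$ is a combination of the generators named in the statement. Those generators are cycles by (a), so $\delta m=\sum\pm f_\gamma e_\gamma$. If $\delta m=0$, then $f_\gamma\in J(\gamma)S_P$ for every $\gamma$, and hence $m=m'$.
\end{proof}

\begin{exm}
Consider the fan of~\cite[Example~4.11]{DiP}. In the plane $x_0=1$ of $\R^3$, join the corners of the square with vertices $(\pm1,\pm1)$ to the corresponding corners of the square with vertices $(\pm2,\pm2)$, and cone over the five resulting cells. Take $\alpha=r$ on interior walls and $\alpha=-1$ on the others. Let $i=2$ and let $W$ be the $x_0$-axis. The $W$-faces of dimension $2$ are the four diagonal walls, and all four are minimal. With suitable orientations, the trapezoids give the relations $e_1=e_2$, $e_2=e_3$, $e_3=e_4$, $e_4=e_1$ among their generators. Thus
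\[
(H_2)_P=(M_2)_P\cong S_P/\langle(x_1-x_2)^{r+1},(x_1+x_2)^{r+1}\rangle .
\]
\end{exm}

\section{Associated Primes of the Spline Complex}

In this section we prove DiPasquale's theorem. A prime $P$ belongs to $\Ass(N)$ if it is the annihilator of an element of the $S$-module $N$. In particular $\Ass(H_i)\subseteq\Ass(M_i)$. We use the fact that $P\in\Ass(N)$ if and only if $PS_P$ is associated to the $S_P$-module $N_P$~\cite[Theorem~6.2]{Matsumura}.

\begin{lem}\label{lem:linear}
Let $A\subset S$ be a set of linear forms. Let $N$ be the cokernel of a matrix in which each column is a real vector multiplied by a product of elements of $A$. The product may be empty and may have repeated factors. Then every $P\in\Ass(N)$ is generated by $P\cap A$.
\end{lem}

\begin{proof}
Delete from each product the factors that are not in $P$. They are units of $S_P$, so $N_P$ is unchanged and $P$ is still associated. We may therefore assume $A\subset P$.

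Choose linear coordinates $y=(y_1,\ldots,y_k)$ and $z=(z_1,\ldots,z_{n+1-k})$ such that $y$ is a basis of the span of $A$. The entries of the matrix lie in $\R[y]$, so $N=N_0\otimes_\R\R[z]$, where $N_0$ is its cokernel over $\R[y]$. Thus $N$ is a free $\R[z]$-module, which forces $P\cap\R[z]=0$. Since $S=\langle y\rangle\oplus\R[z]$ and $\langle y\rangle\subseteq P$, we conclude that $P=\langle y\rangle=\langle A\rangle$.
\end{proof}

\begin{remark}
This lemma is elementary and may well be folklore. When $N$ is the quotient of $S$ by a product of linear ideals, it also follows from the primary decomposition of Conca and Herzog~\cite[Lemma~3.2]{CH}.
\end{remark}

The statement of the theorem uses one more definition from~\cite{DiP}.

\begin{defn}
Let $W\in L_{\Sigma,\Sigma^{-1}}$ and $\sigma\in\Sigma_{n+1}$. The \textit{lattice fan} $\Sigma_{W,\sigma}$ consists of the facets that can be reached from $\sigma$ by crossing only walls which are $W$-faces, together with all faces of these facets. Its subfan $\Sigma^{-1}_{W,\sigma}$ consists of the faces that lie in $\Sigma^{-1}$ or are not $W$-faces.
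\end{defn}

\begin{thm}[{\cite[Theorem~5.5]{DiP}}]\label{thm:main}
Fix smoothness parameters $\alpha$ on a pure hereditary fan $\Sigma\subset\R^{n+1}$ of dimension $n+1$. Let $1\le i\le n$ and $H_i=H_i(\cR/\cJ[\Sigma,\Sigma^{-1}])$, and let $P\in\Ass(H_i)$.
\begin{enumerate}
\item $P=I(W)$ for some $W\in L_{\Sigma,\Sigma^{-1}}$ with $\dim W\le i-1$.
\item If $H_i(\cR[\Sigma_{V,\sigma},\Sigma^{-1}_{V,\sigma}])=0$ for all facets $\sigma$ and all $V\in L_{\Sigma,\Sigma^{-1}}$ of dimension $i-1$, then $\dim W\le i-2$.
\item If $\Sigma$ is simplicial, then $P=I(\gamma)$ for a face $\gamma\in\Sigma$ with $\aff(\gamma)\in L_{\Sigma,\Sigma^{-1}}$ and $\dim\gamma\le i-2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $P\in\Ass(M_i)$. Lemma~\ref{lem:linear} applies to the presentation~\eqref{eq:pres} with $A=\{l_\tau\mid\alpha(\tau)\ge0\}$, so $P=I(W)$ for some $W\in L_{\Sigma,\Sigma^{-1}}$. Since $(M_i)_P\neq0$, Lemma~\ref{lem:local}(1) gives $\dim W\le i-1$.

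\smallskip
(2) Suppose $\dim W=i-1$. Let $\psi\in\Sigma_i$ be a minimal $W$-face and $\sigma$ a facet containing it. Every face $\gamma\in\Sigma^{-1}_{W,\sigma}$ has $e_\gamma=0$ in $\C_P$, so $e_\gamma\mapsto e_\gamma$ defines a map of complexes
\begin{equation}\label{eq:map}
\cR[\Sigma_{W,\sigma},\Sigma^{-1}_{W,\sigma}]\rightarrow\C_P.
\end{equation}
In the source, $e_\psi$ is a cycle by minimality, and so a boundary by hypothesis. Hence it is a boundary in $\C_P$. Lemma~\ref{lem:local}(2) now gives $(H_i)_P=0$, contradicting $P\in\Ass(H_i)$.

\smallskip
(3) Two faces of a simplicial cone satisfy $\aff(\gamma\cap\gamma')=\aff(\gamma)\cap\aff(\gamma')$. So every $W$-face contains exactly one minimal $W$-face.

Discard the generators of $(M_i)_P$ that vanish by (a), and sort the remaining $e_\psi$ into blocks according to the minimal $W$-face contained in $\psi$. Each relation in~\eqref{eq:pres} involves faces of a single cone, and hence at most one block. Therefore
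\[
(M_i)_P\cong\bigoplus_\gamma(N_\gamma)_P,\qquad N_\gamma=M_i/\langle e_\psi\mid\psi\not\supseteq\gamma\rangle,
\]
where $\gamma$ runs over the minimal $W$-faces. Thus $P\in\Ass(N_\gamma)$ for one such $\gamma$. Setting $e_\psi=0$ in~\eqref{eq:pres} for all $\psi\not\supseteq\gamma$ gives a presentation of $N_\gamma$ in which only forms $l_\tau$ with $\tau\supseteq\gamma$ occur. By Lemma~\ref{lem:linear},
\[
P\subseteq I(\gamma)\subseteq I(W)=P .
\]
So $P=I(\gamma)$ and $\aff(\gamma)=W$.

Finally, suppose $\dim W=i-1$. Let $\psi\in\Sigma_i$ be a minimal $W$-face and $\omega\supset\psi$ an $(i+1)$-face. Then $\psi$ is the only minimal $W$-face of $\omega$, so every $W$-face of $\omega$ contains $\psi$. In $(M_i)_P$ the relation $\delta e_\omega=0$ therefore reads $e_\psi=0$. Again Lemma~\ref{lem:local}(2) gives the contradiction $(H_i)_P=0$.
\end{proof}

\begin{remark}
The proof of part (1) does not use the hereditary condition, and it covers all associated primes of the larger module $M_i$.
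\end{remark}

The map~\eqref{eq:map} also gives a converse to part (2). This recovers the homological criterion in~\cite[Theorem~5.7 and Corollary~5.8]{DiP}, which extends~\cite[Theorem~2.6]{Chow}.

\begin{cor}
Let $W\in L_{\Sigma,\Sigma^{-1}}$ have dimension $i-1$. Then $I(W)\in\Ass(H_i)$ if and only if $H_i(\cR[\Sigma_{W,\sigma},\Sigma^{-1}_{W,\sigma}])\neq0$ for some facet $\sigma$.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{thm:main}(2) shows that the condition is necessary. Conversely, set $\cD=\cR[\Sigma_{W,\sigma},\Sigma^{-1}_{W,\sigma}]$, $P=I(W)$ and $K=S_P/PS_P$, and suppose $H_i(\cD)\neq0$.

Let $U=\Sigma_{W,\sigma}\setminus\Sigma^{-1}_{W,\sigma}$. If $\gamma\in U$, then $J(\gamma)\subseteq P$, and by the hereditary condition every face of $\Sigma$ containing $\gamma$ lies in $U$. So discarding the faces outside $U$ and reducing coefficients modulo $P$ defines a map of complexes $\C_P\rightarrow\cD\otimes_SK$. Its composite with~\eqref{eq:map} is the natural map $\cD\rightarrow\cD\otimes_SK$.

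The differentials of $\cD$ are real matrices. Hence $\cD$ has an $i$-cycle with real coefficients which is not a boundary over $\R$, and therefore not a boundary over the extension field $K$. Its image under~\eqref{eq:map} shows that $(H_i)_P\neq0$. So $P$ contains an associated prime of $H_i$~\cite[Theorem~6.5]{Matsumura}. By Theorem~\ref{thm:main}(1) this prime is $I(W')$ with $W'\supseteq W$ and $\dim W'\le i-1$, so it is $P$.
\end{proof}

\end{document}
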